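\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\size}[1]{\lvert#1\rvert}

\begin{document}
\begin{abstract}
  We give a short proof that Rubey's mapping on pairs of two-rowed arrays in a
  ladder region is well-defined and injective. This yields a self-contained
  proof of his theorem that ladder determinantal rings cogenerated by
  $M=[u_1\mid v_1]$ have log-concave $h$-vectors.
\end{abstract}
\title[Log-concavity for ladder determinantal rings]{Ladder determinantal rings
  of $2\times2$ minors have log-concave $h$-vectors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
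\begin{dfn}
  Let $R$ be a standard graded algebra of Krull dimension $d$ over a field.
  Its Hilbert series has the form $(h_0+h_1z+\dots+h_sz^s)/(1-z)^d$, and
  $(h_0,\dots,h_s)$ is its \emph{$h$-vector}. This vector is
  \emph{log-concave} if $h_{k-1}h_{k+1}\le h_k^2$ whenever $0<k<s$.
\end{dfn}

Stanley's survey \cite{Stanley} raised the question whether Cohen--Macaulay
domains have log-concave $h$-vectors. In general they do not, but Conca and
Herzog conjectured that ladder determinantal rings do; see \cite{Rubey} for the
history. Rubey settled the case of $2\times2$ minors. There $h_k$ counts
two-rowed arrays of length $k$ in a ladder region, and his main theorem
\cite[Theorem~4.5]{Rubey} says that an explicit mapping $I$ injects the pairs
of arrays of lengths $k+1$ and $k-1$ into the pairs of arrays of length $k$. To
show that $I$ is well-defined, he follows four families of inequalities through
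an induction with five steps. For injectivity he distinguishes twelve cases.

Alexandersson and Jal \cite{AJ} study the same arrays as non-nesting rook
placements. They identify them with the bases of a transversal matroid, and
then appeal to the general log-concavity theory of matroids (see \cite{BH}).
This gives the stronger property of ultra-log-concavity, which we do not
consider here. However, it rests on deep results and does not produce an
injection.

We will prove Rubey's theorem, for the same mapping $I$ and for every ladder
region, see Theorem~\ref{thm:main}. The idea is to centre the shorter array
below the longer one. Then $I$ only exchanges entries within columns, while the
conditions that govern it see only the \emph{unordered} pairs of entries that
may be exchanged. This gives injectivity. An admissible place for the exchange
is found where the longer array passes from lying above the shorter one to
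lying below it. Each argument takes one paragraph, and neither needs induction
or a description of the boundary of the ladder.

The mapping $I$ and the notions used to define it are Rubey's. So is the plan
of showing that two pairs with the same image must have been cut at the same
place. Exchanging tails is familiar from the work of Gessel and Viennot
\cite{GV}, and exchanging entries in corresponding positions from the cell
transfer of Lam and Pylyavskyy \cite{LP}. Coordinatewise minima and maxima are
used for other log-concavity problems, by way of the FKG inequality, in
\cite{LS}. Our contribution is the criterion \eqref{eq:crit} below and the two
arguments based on it, in Sections~\ref{s:exist} and~\ref{s:inj}. So that the
statement about rings is also proved in full, we first derive the known
combinatorial description of the $h$-vector.

\section{Ladder regions, their rings and two-rowed arrays}
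We order $\Z^2$ coordinatewise, and write $p\wedge q$ and $p\vee q$ for the
coordinatewise minimum and maximum. By $p\ll q$ we mean that $p$ is strictly
smaller than $q$ in both coordinates. The \emph{box} of $p$ and $q$ is
$\{r\in\Z^2:p\wedge q\le r\le p\vee q\}$. A point $(x,y)$ is
\emph{north-west} of $(x',y')$ if $x\le x'$ and $y\ge y'$.

\begin{dfn}
  A set $L\subseteq\Z^2$ is a \emph{ladder region} if it contains the box of
  $p$ and $q$ whenever $p,q\in L$ and $p$ is north-west of $q$.
\end{dfn}
In particular, $L$ contains the box of any two of its points that are
incomparable. Products of two intervals are ladder regions, and so are
translates and intersections of ladder regions.

\begin{dfn}
  Let $K$ be a field and $L\subseteq[0,a]\times[0,b]$ a ladder region. Form the
  matrix $\mathbf Y$, with rows $0,\dots,b$ and columns $0,\dots,a$, that has
  an indeterminate $X_p$ in row $b-y$ and column $x$ for each $p=(x,y)\in L$,
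  and zeros elsewhere. Let $M=[u_1\mid v_1]$, where $1\le u_1\le b+1$ and
  $1\le v_1\le a+1$. The \emph{ladder determinantal ring cogenerated by $M$} is
  the quotient of $K[X_p:p\in L]$ by the entries of the last $u_1-1$ rows, the
  entries of the last $v_1-1$ columns, and the $2\times2$ minors of $\mathbf Y$
  that have four nonzero entries.
\end{dfn}
A minor that meets one of these last rows or columns is a redundant generator.
Hence the ring is isomorphic to
\begin{equation*}
  R(D)=K[X_p:p\in D]\big/
  (X_pX_q-X_{p\wedge q}X_{p\vee q}:p,q\in D\text{ incomparable}),
\end{equation*}
where $D$ is the finite ladder region
$\{(x,y)\in L:x\le a-v_1+1,\ y\ge u_1-1\}$.

\begin{dfn}
  A \emph{two-rowed array of length $k$} is a sequence $p_1\ll\dots\ll p_k$ in
  $\Z^2$, displayed with the first coordinates in the top row and the second
  coordinates in the bottom row. We write $\T^L_k$ for the set of those arrays
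  whose points all belong to $L$.
\end{dfn}

\section{The $h$-vector counts two-rowed arrays}
Put $e=(1,-1)$. For a finite ladder region $D$, let $d(D)$ be the number of
antidiagonals $x+y=c$ that meet $D$, and set
\begin{equation*}
  D^\circ=D\cap(D-e),\qquad P_D(z)=\sum_{k\ge0}\size{\T^{D^\circ}_k}\,z^k.
\end{equation*}
Thus $D^\circ$ is the ladder region obtained from $D$ by removing its
lower-right boundary.

The following formula is the case of $2\times2$ minors of
\cite[Theorem~3.1]{Rubey}, which builds on \cite{HT}; see also
\cite{Kulkarni,QRR}. We derive it from Hibi's monomial basis \cite{Hibi} by the
usual recursion on deletion and link. It is needed only for
Corollary~\ref{cor:main}, and plays no part in the proof of the main theorem.

\begin{thm}\label{thm:comb}
  For every finite ladder region $D$, the Hilbert series of $R(D)$ is
  $H_D(z)=P_D(z)/(1-z)^{d(D)}$.
\end{thm}
\begin{proof}
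  The monomials whose support is a chain form a basis of $R(D)$. They span,
  because replacing an incomparable product $X_pX_q$ by
  $X_{p\wedge q}X_{p\vee q}$ increases the sum of $xy$ over the factors
  $X_{(x,y)}$ of a monomial, and so can be done only finitely often. They are
  independent, because the substitution $X_{(x,y)}\mapsto\xi_x\eta_y$ kills the
  relations and sends them to distinct monomials in the indeterminates
  $\xi_x,\eta_y$.

  We use induction on $\size D$. If $D^\circ$ is empty, then $D$ has no
  incomparable points, so $d(D)=\size D$ and both sides equal
  $(1-z)^{-\size D}$. Otherwise choose $p=(\alpha,\beta)\in D^\circ$ with
  $\beta-\alpha$ maximal. Then
  \begin{equation}\label{eq:corner}\tag{$\dagger$}
    \text{no point $q\ne p$ of $D$ is north-west of $p$.}
  \end{equation}
  Indeed, $q+e$ would lie in the box of $q$ and $p+e$, so that $q\in D^\circ$,
  contrary to the choice of $p$. Consider the proper subsets
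  \begin{equation*}
    F=D\setminus\{p\}\quad\text{and}\quad
    G=\{q\in D:q\le p\text{ or }q\ge p\}.
  \end{equation*}
  By \eqref{eq:corner}, $F$ is a ladder region. So is $G$: if $q,r\in G$ and
  $q$ is north-west of $r$, then either both are $\le p$, or both are $\ge p$,
  or their box is a horizontal or vertical segment through $p$. In each case
  all points of the box are comparable with $p$.

  Since $p+e\in F$, we have $d(F)=d(D)$. If $q\in D\setminus G$, then $p$ is
  the upper left corner of the box of $p$ and $q$, by \eqref{eq:corner}. The
  union of the left and upper sides of this box lies in $G$ and meets the
  antidiagonal of $q$. Thus $d(G)=d(D)$, too.

  By \eqref{eq:corner} we have $F^\circ=D^\circ\setminus\{p\}$. A point
  $q=(x,y)$ of $D^\circ$ lies in $G^\circ$ if and only if the incomparable
  points $q$ and $q+e$ are both $\le p$ or both $\ge p$. This means that
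  $x<\alpha$, $y\le\beta$ or that $x\ge\alpha$, $y>\beta$, and
  \eqref{eq:corner} excludes equality. Hence
  $G^\circ=\{q\in D^\circ:q\ll p\text{ or }p\ll q\}$.

  Separating the basis monomials, and likewise the arrays, according to whether
  they involve $p$, we obtain
  \begin{equation*}
    H_D=H_F+zH_G\quad\text{and}\quad P_D=P_F+zP_G.
  \end{equation*}
  The formula for $D$ now follows from those for $F$ and $G$.
\end{proof}

\section{Rubey's mapping and the log-concavity of the $h$-vector}
Fix a ladder region $L$, an integer $k\ge1$ and a pair
$T\in\T^L_{k+1}\times\T^L_{k-1}$. Denote the points of the longer array by
$p_1,\dots,p_{k+1}$ and those of the shorter one by $q_2,\dots,q_k$, and put
$q_1=(-\infty,-\infty)$ and $q_{k+1}=(\infty,\infty)$. With $p_j=(a_j,b_j)$ and
$q_j=(x_j,y_j)$, the pair $T$ becomes a table with strictly increasing rows:
\begin{equation*}
  \begin{array}{ccccc}
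    a_1&a_2&\dots&a_k&a_{k+1}\\
    b_1&b_2&\dots&b_k&b_{k+1}\\[1pt]
    \hline
    -\infty&x_2&\dots&x_k&\infty\\
    -\infty&y_2&\dots&y_k&\infty
  \end{array}
\end{equation*}

\begin{dfn}
  A pair $(l,m)\in\{1,\dots,k\}^2$ is a \emph{cutting point} of $T$ if
  \begin{equation*}
    a_l<x_{l+1},\quad x_l<a_{l+1},\quad b_m<y_{m+1},\quad y_m<b_{m+1}.
  \end{equation*}
  To \emph{cut} at $(l,m)$ is to exchange $a_j$ with $x_j$ for all $j>l$, and
  $b_j$ with $y_j$ for all $j>m$.
\end{dfn}
The four inequalities say that the rows still increase strictly after the cut.
The upper half of the new table ends with $(\infty,\infty)$, and the lower half
begins with $(-\infty,-\infty)$. Dropping these two points leaves two arrays of
length $k$, which form the \emph{image} of $T$ under the cut.

\begin{dfn}
  A cutting point is \emph{allowed} if the image belongs to
  $\T^L_k\times\T^L_k$. The \emph{optimal} cutting point is the allowed one for
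  which $(\size{l-m},l,m)$ is lexicographically least.
\end{dfn}
These are the definitions of \cite[Section~4]{Rubey}, with the indices of the
shorter array raised by one.

\begin{thm}[Rubey]\label{thm:main}
  For every ladder region $L$ and every $k\ge1$, each pair
  $T\in\T^L_{k+1}\times\T^L_{k-1}$ has an optimal cutting point. The mapping
  \begin{equation*}
    I\colon\T^L_{k+1}\times\T^L_{k-1}\to\T^L_k\times\T^L_k
  \end{equation*}
  that sends $T$ to its image under this cut is injective.
\end{thm}
In \cite{Rubey} the top entries and the bottom entries are also confined to
prescribed intervals. A cut respects such bounds, so $I$ restricts to the
injection stated there.

\begin{cor}[Rubey]\label{cor:main}
  Every ladder determinantal ring cogenerated by $M=[u_1\mid v_1]$ has a
  log-concave $h$-vector.
\end{cor}
\begin{proof}[Proof of the corollary]
  Write the ring as $R(D)$. Its Krull dimension is the order of the pole of
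  $H_D$ at $z=1$. By Theorem~\ref{thm:comb} this is $d(D)$, since $P_D(1)>0$.
  Therefore $h_k=\size{\T^{D^\circ}_k}$, and Theorem~\ref{thm:main} for the
  ladder region $D^\circ$ gives $h_{k+1}h_{k-1}\le h_k^2$.
\end{proof}

Both parts of Theorem~\ref{thm:main} will follow from a description of the
allowed cutting points in terms of the sets
\begin{equation*}
  U_j=\{a_j,x_j\}\quad\text{and}\quad V_j=\{b_j,y_j\},\qquad 1\le j\le k+1.
\end{equation*}
Namely, $(l,m)\in\{1,\dots,k\}^2$ is an allowed cutting point if and only if
\begin{equation}\label{eq:crit}\tag{$*$}
  \begin{gathered}
    \max U_l<\min U_{l+1},\qquad \max V_m<\min V_{m+1},\\
    \text{and}\quad U_j\times V_j\subseteq L
    \quad\text{for }\min(l,m)<j\le\max(l,m).
  \end{gathered}
\end{equation}
Since the rows increase strictly, the first line restates the definition of a
cutting point. For $j$ in the range of the second line, the cut replaces
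$p_j,q_j\in L$ by $(a_j,y_j)$ and $(x_j,b_j)$ in some order, and these four
points make up $U_j\times V_j$. For any other $j$, it leaves $p_j$ and $q_j$ in
place or exchanges them.

\section{An allowed cutting point exists}\label{s:exist}
\begin{lem}\label{l:exist}
  Every $T\in\T^L_{k+1}\times\T^L_{k-1}$ has an allowed cutting point, and
  hence an optimal one.
\end{lem}
\begin{proof}
  Let $t$ be the least index with $p_t\le q_t$, and let $s$ be the greatest
  index below $t$ with $p_s\ge q_s$. Both exist, since $q_1=(-\infty,-\infty)$
  and $q_{k+1}=(\infty,\infty)$. For $s<j<t$, the points $p_j,q_j\in L$ are
  incomparable, so $U_j\times V_j\subseteq L$. As $a_s\ge x_s$ and
  $a_t\le x_t$, there is an index $l$ with $s\le l<t$ such that $a_l\ge x_l$
  and $a_{l+1}\le x_{l+1}$. Then
  \begin{equation*}
    \max U_l=a_l<a_{l+1}=\min U_{l+1}.
  \end{equation*}
  In the same way, $b_s\ge y_s$ and $b_t\le y_t$ give an index $m$ with
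  $s\le m<t$ and $\max V_m<\min V_{m+1}$. Finally,
  $\min(l,m)<j\le\max(l,m)$ implies $s<j<t$, so \eqref{eq:crit} holds.
\end{proof}

\begin{eg*}
  Let $T$ consist of
  $\left(\begin{smallmatrix}1&2&3\\1&2&3\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}3\\1\end{smallmatrix}\right)$. Then $s=1$, $t=3$
  and $(l,m)=(1,2)$. The image consists of
  $\left(\begin{smallmatrix}1&3\\1&2\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}2&3\\1&3\end{smallmatrix}\right)$. Its only new
  points are $(3,2)=p_2\vee q_2$ and $(2,1)=p_2\wedge q_2$, which lie in every
  ladder region containing $p_2=(2,2)$ and $q_2=(3,1)$.
\end{eg*}

\section{The optimal cut can be undone}\label{s:inj}
\begin{lem}\label{l:inj}
  The pair $T$ is determined by $I(T)$.
\end{lem}
\begin{proof}
  Append $(\infty,\infty)$ to the first array of $I(T)$ and prepend
  $(-\infty,-\infty)$ to the second. This recovers the table after the cut. A
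  cut changes none of the sets $U_j$ and $V_j$, so we can read them off this
  table. By \eqref{eq:crit} they determine all allowed cutting points of $T$,
  and hence the optimal one, $(l,m)$. Performing the exchanges prescribed by
  $(l,m)$ a second time restores $T$.
\end{proof}
Lemmas~\ref{l:exist} and~\ref{l:inj} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{AJ} P.~Alexandersson and A.~Jal, \emph{Rook matroids and log-concavity
    of $P$-Eulerian polynomials}, arXiv:2410.00127.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of
  Math. (2) \textbf{192} (2020), 821--891.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and
    hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{HT} J.~Herzog and N.~V. Trung, \emph{Gr\"obner bases and multiplicity
    of determinantal and Pfaffian ideals}, Adv. Math. \textbf{96} (1992),
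  1--37.

\bibitem{Hibi} T.~Hibi, \emph{Distributive lattices, affine semigroup rings and
    algebras with straightening laws}, Commutative Algebra and Combinatorics,
  Adv. Stud. Pure Math. \textbf{11} (1987), 93--109.

\bibitem{Kulkarni} D.~M. Kulkarni, \emph{Hilbert polynomial of a certain
    ladder-determinantal ideal}, J. Algebraic Combin. \textbf{2} (1993), no.~1.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Cell transfer and monomial
    positivity}, J. Algebraic Combin. \textbf{26} (2007), 209--224.

\bibitem{LS} J.~Liang and B.~E. Sagan, \emph{Log-concavity and log-convexity
    via distributive lattices}, arXiv:2408.02782.

\bibitem{QRR} A.~A. Qureshi, G.~Rinaldo and F.~Romeo, \emph{Hilbert series of
    parallelogram polyominoes}, arXiv:2111.01907.

\bibitem{Rubey} M.~Rubey, \emph{The $h$-vector of a ladder determinantal ring
    cogenerated by $2\times2$ minors is log-concave}, arXiv:math/0205212.

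\bibitem{Stanley} R.~P. Stanley, \emph{Log-concave and unimodal sequences in
    algebra, combinatorics, and geometry}, Ann. New York Acad. Sci.
  \textbf{576} (1989), 500--535.
\end{thebibliography}
\end{document}
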